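\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\begin{document}
\title[Liouville correlations along Piatetski-Shapiro sequences]
{Correlations of the Liouville function along almost all Piatetski-Shapiro sequences and real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
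We prove that for almost every $c>1$, the Liouville function along the Piatetski-Shapiro sequence $\fl{n^c}$ satisfies Chowla's conjecture of every order, outside a set of scales of doubly logarithmic density zero. In particular, every sign pattern occurs with positive upper density. No upper bound on $c$ is required. The same holds along $\fl{\alpha n^d}$ for every $d\geq 2$ and almost every $\alpha>0$. The proof rests on a bound for the mean size of these correlations over short intervals of exponents. We also prove that along the integer parts of almost every real polynomial of degree at least five, Chowla's conjecture and Sarnak's disjointness conjecture hold with ordinary averages and no exceptional scales.
\end{abstract}
\maketitle

\section{Introduction}
The Liouville function $\lambda(n)$ equals $1$ or $-1$ according as $n$ has an even or an odd number of prime factors, counted with multiplicity. Its values are expected to behave like independent random signs. Chowla's conjecture \cite{Ch} expresses this by asserting that $\lambda(n+h_1)\cdots\lambda(n+h_k)$ has mean value zero whenever $h_1,\ldots,h_k$ are distinct. With logarithmic averages, this was proved by Tao \cite{Tao} for $k=2$ and by Tao and Ter\"av\"ainen \cite{TT} for odd $k$. The recent preprint \cite{OAI} treats $k=2$ with ordinary averages.

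The same randomness should persist along sparse sequences with no multiplicative structure. The standard examples are the Piatetski-Shapiro sequences $\fl{n^c}$, for which the prediction reads as follows (see Frantzikinakis \cite{Fr2} for questions of this kind in the language of Furstenberg systems).

\begin{conjecture}[Chowla's conjecture along Piatetski-Shapiro sequences]\label{conj}
Let $c>1$ be a non-integer and let $h_1,\ldots,h_k$ be distinct non-negative integers, $k\geq1$. Then
\begin{equation}\label{chowla}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^k\lambda\big(\fl{(n+h_i)^c}\big)=0.
\end{equation}
\end{conjecture}

Already the case $k=1$ is a counterpart of the prime number theorem for $\fl{n^c}$, which for a given $c$ is known only when $c$ is close to $1$; see \cite{PS,RS}. For this reason larger exponents have long been studied in the metric sense. Leitmann and Wolke \cite{LW} obtained that prime number theorem for almost every $c\in(1,2)$, and Deshouillers \cite{Des} showed that $\fl{n^c}$ is infinitely often prime for almost every $c>1$. Both results concern one term of the sequence at a time. Here we study any number of neighbouring terms, for exponents of any size.

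A set $\mathcal M\subseteq\N$ has \emph{doubly logarithmic density one} if
\[
\lim_{M\to\infty}\frac1{\log\log M}\sum_{\substack{2\leq N\leq M\\ N\in\mathcal M}}\frac1{N\log N}=1.
\]
We show that Conjecture \ref{conj} holds for almost all exponents at almost all scales in this sense.

\begin{theorem}\label{main1}
{\rm(i)} For almost every $c>1$ there is a set $\mathcal M\subseteq\N$ of doubly logarithmic density one such that, for all $k\geq1$ and all distinct non-negative integers $h_1,\ldots,h_k$,
\[
\lim_{\substack{N\to\infty\\ N\in\mathcal M}}\frac1N\sum_{n=1}^N\prod_{i=1}^k\lambda\big(\fl{(n+h_i)^c}\big)=0.
\]

{\rm(ii)} Let $b(n)=n^c$ with any fixed $c>1$, or let $b$ be any real polynomial of degree at least $2$ with positive leading coefficient. Then for almost every $\alpha>0$ the same conclusion holds with $\fl{\alpha b(n+h_i)}$ in place of $\fl{(n+h_i)^c}$.
\end{theorem}

Equivalently, each pattern of $k$ signs occurs in $\lambda(\fl{n^c})$ with frequency $2^{-k}$ along $\mathcal M$. In particular, for almost every $c>1$ all sign patterns occur with positive upper density.

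Theorem \ref{main1} is deduced from the next estimate, which holds at every scale. It is essential for the deduction that the interval of exponents may shrink like a power of $N$.

\begin{theorem}\label{main2}
Let $1<c_1<c_2$. There is $\sigma>0$ such that, for all $k\geq 1$ and all distinct non-negative integers $h_1,\ldots,h_k$,
\[
\lim_{N\to\infty}\ \sup_I\ \frac1{|I|}\int_I\Bigg|\frac1N\sum_{N<n\leq2N}\prod_{i=1}^k\lambda\big(\fl{(n+h_i)^c}\big)\Bigg|\,dc=0,
\]
where $I$ runs over the subintervals of $[c_1,c_2]$ of length at least $N^{-\sigma}$.
\end{theorem}

The closest earlier work known to us is that of Matom\"aki, Radziwi\l\l, Tao, Ter\"av\"ainen and Ziegler \cite{MRTTZ}. They proved that $\lambda$ is Gowers uniform on almost all intervals $[x,x+x^\theta]$, and deduced an averaged form of Chowla's conjecture for patterns $x+P_1(m),\ldots,x+P_k(m)$ with fixed integer polynomials $P_i$. Their uniformity theorem is our only arithmetic input. Ter\"av\"ainen and Walker \cite{TW} studied logarithmic correlations of $\lambda$ along Beatty sequences, which have positive density. Browning, Sofos and Ter\"av\"ainen \cite{BST} obtained cancellation in sums of $\lambda(P(n))$ for most integer polynomials $P$ whose height grows with the length of the sum. The analogue of Conjecture \ref{conj} for the Thue--Morse sequence was proved for $1<c<3/2$ by M\"ullner and Spiegelhofer \cite{MS}.

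We now describe the proof of Theorem \ref{main2}. When $c<2$, the numbers $(n+h_i)^c$ lie close to an arithmetic progression, and every gap of the right size occurs as $n$ and $c$ vary. So Gowers norms enter directly. The main difficulty is the range $c>2$. There the points are no longer in progression. Moreover, once the first point is fixed, only about $N$ of the $N^{c-1}$ possible values of the first gap occur.

To handle this we put $c=e^t$ and write $n^c=\exp\exp(t+\log\log n)$. The correlation then becomes a multiple average for translations in $t$. We replace the translations by Taylor polynomials on short blocks of $n$ and apply Bergelson's PET induction \cite{Ber}. This combination is due to Frantzikinakis \cite{Fr1} in the setting of ergodic averages, and was developed further by Tsinas \cite{Tsi}. We choose the blocks so that the progressions produced by the induction have step much smaller than $1$ and length at least a power of $N$. After integer parts are taken, they fill out intervals. Hence \cite{MRTTZ} applies, and no concatenation theorem such as \cite{TZ} is needed.

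Our results fall short of Conjecture \ref{conj} in two ways. They say nothing about any specified $c$, and they leave the following question open.

\begin{problem}\label{prob}
Does \eqref{chowla} hold for almost every $c>1$, with no exceptional scales?
\end{problem}

The uniformity theorem we use is qualitative, so Theorem \ref{main2} comes with no rate and the Borel--Cantelli lemma cannot be applied to it. We use a martingale argument in its place. That argument compares scales $N$ and $N^C$, and this is the source of the doubly logarithmic density. With a few more free parameters no rate is needed, and we can answer the analogue of Problem \ref{prob} for polynomials.

\begin{theorem}\label{main3}
Let $d\geq5$. For Lebesgue almost every $P(x)\in\R[x]$ of degree $d$ with positive leading coefficient, and for all $k\geq1$ and all distinct non-negative integers $h_1,\ldots,h_k$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^k\lambda\big(\fl{P(n+h_i)}\big)=0.
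\]
That is, $\lambda(\fl{P(n)})$ is a normal sequence of signs.
\end{theorem}

These theorems give the following form of Sarnak's disjointness conjecture along sparse sequences. The exceptional sets in it do not depend on the dynamical system.

\begin{corollary}\label{cor}
For almost every $P$ as in Theorem \ref{main3} the following holds. If $Y$ is a compact metric space, $T:Y\to Y$ is continuous with zero topological entropy, $g\in C(Y)$ and $y\in Y$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\lambda\big(\fl{P(n)}\big)g(T^ny)=0.
\]
For almost every $c>1$ the same is true of $\lambda(\fl{n^c})$, with $N$ restricted to the set $\mathcal M$ of Theorem \ref{main1}.
\end{corollary}

The three theorems are proved for more general products. One factor may be the M\"obius function, or any multiplicative function as in Proposition \ref{mult}, and the other factors may be arbitrary fixed bounded functions.

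\textbf{Notation.} We write $[N]=\{1,\ldots,N\}$ and $e(x)=e^{2\pi ix}$. The average over a finite set $A$ is denoted by $\E_{a\in A}$, the length of an interval $I$ by $|I|$, and complex conjugation by $\mathcal C$. A function is \emph{$1$-bounded} if its modulus is at most $1$. Functions on $\N$ are extended to $\Z$ by zero. We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$.

\section{A uniformity estimate for polynomial averages}
This section bounds multiple averages along real polynomials by box norms. Only leading coefficients will be restricted. This matters because, in our application, the lower coefficients are much larger than the leading ones. We start with the norms.

For $s,H\geq1$ and $g:[H]^s\to\C$, the \emph{box norm} $\|g\|_\square\geq0$ is given by
\[
\|g\|_\square^{2^s}=\E_{v^0,v^1\in[H]^s}\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{\epsilon_1+\cdots+\epsilon_s}g(v_1^{\epsilon_1},\ldots,v_s^{\epsilon_s}).
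\]
The next lemma follows from $s$ applications of the Cauchy--Schwarz inequality.

\begin{lemma}[{\cite[Appendix B]{GT}}]\label{box}
Let $g,b_1,\ldots,b_s:[H]^s\to\C$. Suppose that each $b_r$ is $1$-bounded and does not depend on the $r$-th coordinate. Then $|\E_{v\in[H]^s}g(v)b_1(v)\cdots b_s(v)|\leq\|g\|_\square$.
\end{lemma}

For a $1$-bounded $f:\Z\to\C$ and $x\in\Z$, put
\[
B_{s,H}(f;x)=\big\|v\mapsto f(x+v_1+\cdots+v_s)\big\|_\square\in[0,1].
\]

\begin{definition}\label{locunif}
A $1$-bounded function $f:\Z\to\C$ is \textbf{locally uniform} if, for all $s\geq1$ and $0<\theta<1/2$,
\[
\lim_{X\to\infty}\ \max_{X^\theta\leq H\leq X^{1/2}}\ \frac1X\sum_{1\leq x\leq X}B_{s,H}(f;x)=0.
\]
\end{definition}

For a $1$-bounded multiplicative function $f$, let
\[
M(f;X,Q)=\inf_{|t|\leq X}\ \inf_{\substack{q\leq Q\\ \chi\ (\mathrm{mod}\ q)}}\ \sum_{p\leq X}\frac{1-\mathrm{Re}\big(f(p)\overline{\chi(p)}p^{-it}\big)}p.
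\]
The following is a reformulation of the main result of \cite{MRTTZ}. We give the deduction in Appendix \ref{app}.

\begin{proposition}\label{mult}
Let $f$ be a $1$-bounded multiplicative function such that $M(f;X,Q)\to\infty$ as $X\to\infty$, for every $Q$. Then $f$ is locally uniform. In particular, the Liouville and M\"obius functions are locally uniform.
\end{proposition}

In the rest of this section $L>0$ is arbitrary, and integrals over $\R/L\Z$ are taken with respect to the Haar probability measure. For a $1$-bounded measurable function $G$ on $\R/L\Z$ and $\delta>0$, define
\[
U_{s,H,\delta}(G)=\sup_{\xi_1,\ldots,\xi_s}\int\big\|v\mapsto G\big(u+\xi_1(v_1)+\cdots+\xi_s(v_s)\big)\big\|_\square\,du,
\]
where the supremum is over all maps $\xi_r:[H]\to\R$ with $|\xi_r(w)-w|\leq\delta$ for every $w\in[H]$.

\begin{theorem}\label{pet}
Let $k,d\geq1$ and $0<\eta\leq1$. There are $S=S(k,d)\in\N$ and $\kappa=\kappa(k,d,\eta)\in(0,1)$ with the following property. Let $K,H\in\N$ and $0<\delta\leq1$. Let $p_0=0,p_1,\ldots,p_k$ be real polynomials of degree at most $d$ such that

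{\rm(i)} $p_1$ has maximal degree among them;

{\rm(ii)} for $0\leq i<l\leq k$, the polynomial $p_i-p_l$ is non-constant, and the modulus of its leading coefficient lies in $[H/\kappa,\ \kappa\delta K]$.

If $G_0,\ldots,G_k$ are $1$-bounded measurable functions on $\R/L\Z$ and
\begin{equation}\label{large}
\Bigg|\E_{j\in[K]}\int\prod_{i=0}^kG_i\big(u+p_i(j/K)\big)\,du\Bigg|\geq\eta,
\end{equation}
then $U_{s,H,\delta}(G_1)\geq\kappa$ for some $1\leq s\leq S$.
\end{theorem}

\begin{proof}
Condition (ii) forces $K\geq\kappa^{-2}$. Also, if the statement holds for some $\kappa$, then it holds for every smaller $\kappa$.

The \emph{weight} of the family is $(w_d,\ldots,w_1)$, where $w_r$ is the number of distinct leading coefficients among the $p_i$ of degree $r$. Weights are well-ordered lexicographically, and only finitely many occur for given $k$ and $d$. We may therefore let $S$ and $\kappa$ depend on the weight. We induct on the weight, for all $k$ and $\eta$ at once.

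\emph{Case 1: $\deg p_1=1$.} Let $\omega_i$ be the slope of $p_i$, and let $\mathcal R=\{0,\ldots,k\}\setminus\{1\}$. For $r\in\mathcal R$ and $w\in[H]$, let $m_r(w)$ be an integer nearest to $Kw/(\omega_1-\omega_r)$, and set $\xi_r(w)=(\omega_1-\omega_r)m_r(w)/K$. By (ii),
\[
|\xi_r(w)-w|\leq\delta,\qquad|m_r(w)|\leq\kappa K+1\leq2\kappa K.
\]
Given $v\in[H]^{\mathcal R}$, make in \eqref{large} the substitutions
\[
j\mapsto j+\sum_{r\in\mathcal R}m_r(v_r),\qquad u\mapsto u-\sum_{r\in\mathcal R}\omega_rm_r(v_r)/K.
\]
The first changes the average by at most $4k\kappa$, and the second does not change it. The argument of $G_i$ becomes
\[
u+p_i(j/K)+\sum_{r\in\mathcal R}(\omega_i-\omega_r)m_r(v_r)/K.
\]
For $i\in\mathcal R$ this does not depend on $v_i$. For $i=1$ it equals $u+p_1(j/K)+\sum_r\xi_r(v_r)$. Average over $v$ and apply Lemma \ref{box} for each $u$ and $j$. This gives $\eta-4k\kappa\leq U_{k,H,\delta}(G_1)$, so we may take $S=k$ and $\kappa=\eta/(8k)$.

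\emph{Case 2: $\deg p_1\geq2$.} Put $\beta=\eta^3/(200k^2)$. We require $\kappa\leq\beta$, so that $K\geq1/\beta\geq8/\eta$. Let $J=\lceil\eta K/8\rceil\leq\eta K/4$, and for $j\in\Z$ let
\[
V_j(u)=\prod_{i=1}^kG_i\big(u+p_i(j/K)\big).
\]
Replacing $j$ by $j+m$ with $m\in[J]$ changes the average in \eqref{large} by at most $\eta/2$. Averaging over $m$ and using the Cauchy--Schwarz inequality, we get $\E_{j\in[K]}\|\E_{m\in[J]}V_{j+m}\|_2^2\geq\eta^2/4$. Hence a proportion at least $\eta^2/8$ of the pairs $(m,m')\in[J]^2$ satisfy
\begin{equation}\label{vdc}
\Bigg|\E_{j\in[K]}\int V_{j+m}(u)\overline{V_{j+m'}(u)}\,du\Bigg|\geq\frac{\eta^2}8.
\end{equation}

For $1\leq i\leq k$, let $d_i$ and $\omega_i$ be the degree and the leading coefficient of $p_i$. For $l\neq i$, let $\omega_{il}$ be the leading coefficient of $p_i-p_l$. Write $\nu=(m-m')/K\in[-1,1]$. The proportion of pairs for which $\nu$ lies in a given interval of length $2\beta$ is at most $(2\beta K+1)/J\leq24\beta/\eta$. Since $24k^2\beta/\eta<\eta^2/8$, we can fix a pair satisfying \eqref{vdc} together with
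\begin{equation}\label{generic}
|\nu|\geq\beta,\qquad\Big|\nu+\frac{\omega_{il}}{d_i\omega_i}\Big|\geq\beta\quad(1\leq i,l\leq k,\ i\neq l).
\end{equation}

The polynomials appearing in \eqref{vdc} are $P_i(z)=p_i(z+m/K)$ and $\widetilde P_i(z)=p_i(z+m'/K)$, for $1\leq i\leq k$. When $i\neq l$, both $P_i-P_l$ and $\widetilde P_i-\widetilde P_l$ have the same leading term as $p_i-p_l$. For the mixed differences, write
\[
P_i-\widetilde P_l=(P_i-\widetilde P_i)+(\widetilde P_i-\widetilde P_l).
\]
The first summand has leading term $d_i\nu\omega_iz^{d_i-1}$. By \eqref{generic}, the leading terms of the two summands do not cancel. So the degree of $P_i-\widetilde P_l$ is the larger of their degrees, and its leading coefficient is $d_i\nu\omega_i$, $\omega_{il}$ or $d_i\nu\omega_i+\omega_{il}$. In particular, $P_i-\widetilde P_l$ is constant only if $i=l$ and $d_i=1$. In that event we merge the two corresponding factors of \eqref{vdc} into a single $1$-bounded function, evaluated at $u+\widetilde P_i(j/K)$. The factor $G_1(u+P_1(j/K))$ is not affected, since $d_1\geq2$. After the merging, all differences are non-constant, and the moduli of their leading coefficients lie in
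\begin{equation}\label{newrange}
[\beta H/\kappa,\ (d+1)\kappa\delta K].
\end{equation}

Choose $i_0\in[k]$ with $d_{i_0}$ minimal. If all the $d_i$ are equal but the $\omega_i$ are not, we also require $\omega_{i_0}\neq\omega_1$. By a translation of $u$, subtract $\widetilde P_{i_0}$ from all the polynomials. The new family consists of $0$ and at most $2k-1$ other polynomials, and $G_1$ is attached to $P_1-\widetilde P_{i_0}$.

This last polynomial has maximal degree in the new family. Indeed, if $p_1,\ldots,p_k$ all have the same leading term, then every new polynomial has degree at most $d_1-1$, and $P_1-\widetilde P_{i_0}$ has degree exactly $d_1-1$ by the absence of cancellation. Otherwise $P_1-\widetilde P_{i_0}$ has degree $d_1$, by the choice of $i_0$.

The new weight is smaller, because $w_r$ is unchanged for $r>d_{i_0}$ and drops by one for $r=d_{i_0}$. Let $S'$ and $\kappa'$ be constants that work, with $\eta^2/8$ in place of $\eta$, for all families of smaller weight with at most $2k-1$ non-zero members. By \eqref{vdc} and \eqref{newrange}, the induction closes with $S=S'$ and $\kappa=\beta\kappa'/(d+1)$.
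\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec3}
We prove a more general statement, which covers both parts of Theorem \ref{main1}. Let $a(n,t)$ be one of the following two families, with growth exponent $c(t)>1$.

(A) $a(n,t)=e^tb(n)$ for $t\in\R$, with $b$ as in Theorem \ref{main1}(ii). Here $c(t)$ is the exponent or the degree of $b$.

(B) $a(n,t)=n^{e^t}$ for $t>0$. Here $c(t)=e^t$.

\noindent For large $n$, both have the form
\begin{equation}\label{translation}
a(n,t)=\Phi\big(t+\phi(n)\big),
\end{equation}
with $\Phi=\exp$ and $\phi=\log b$ in case (A), and with $\Phi=\exp\circ\exp$ and $\phi=\log\log$ in case (B).

From now on, $h_1,\ldots,h_k$ are fixed distinct non-negative integers, and $f_1,\ldots,f_k:\Z\to\C$ are fixed $1$-bounded functions with $f_1$ locally uniform. Set
\[
F(n,t)=\prod_{i=1}^kf_i\big(\fl{a(n+h_i,t)}\big),\qquad
\Delta_N(t)=\max_{N\leq N'\leq2N}\Bigg|\frac1N\sum_{N<n\leq N'}F(n,t)\Bigg|.
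\]

\begin{theorem}\label{general}
Let $W$ be a compact interval of parameters $t$. There is $\sigma>0$, depending only on $W$ and the family, such that
\[
\lim_{N\to\infty}\ \sup_{\substack{I\subseteq W\\ |I|\geq N^{-\sigma}}}\ \frac1{|I|}\int_I\Delta_N(t)\,dt=0,
\]
where $I$ runs over intervals.
\end{theorem}

Theorem \ref{main2} follows by taking family (B) and $f_i=\lambda$, and then decreasing $\sigma$. Indeed, $\lambda$ is locally uniform by Proposition \ref{mult}, and the map $t\mapsto e^t$ is bi-Lipschitz on $W$. The rest of this section proves Theorem \ref{general}.

\subsection{Choice of parameters}
Fix $t_*\in W$ and put $c_*=c(t_*)$. Choose $0<\gamma<\min(1/4,c_*-1)$ so that neither $c_*/\gamma$ nor $(c_*-1)/\gamma$ is an integer. Let
\[
d=\fl{c_*/\gamma},\qquad d'=\fl{(c_*-1)/\gamma},
\]
so that $1\leq d'<d$. There are $\theta\in(0,\gamma/4)$ and a neighbourhood $W_*$ of $t_*$ in $W$ such that
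\begin{equation}\label{exponents}
c(t)-d\gamma\in[2\theta,\gamma-2\theta],\qquad c(t)-1-d'\gamma\in[2\theta,\gamma-2\theta]\qquad(t\in W_*).
\end{equation}

It suffices to prove the estimate for intervals
\[
I=[t_0,t_0+\rho]\subseteq W_*,\qquad N^{-\gamma/2}\leq\rho\leq2N^{-\gamma/2}.
\]
To see this, cover $W$ by finitely many of the $W_*$, and let $\sigma$ be the least of the corresponding numbers $\gamma/2$. An interval of length at least $N^{-\sigma}$ splits into pieces of length between $N^{-\sigma}$ and $2N^{-\sigma}$. For large $N$, each piece lies in a single $W_*$ and splits further into intervals of the above form.

Fix such an $I$. Below, $N$ is large, and all implied constants and $o(1)$ terms are uniform in $I$. Put
\[
c=c(t_0),\qquad X=N^c,\qquad K=\fl{N^{1-\gamma}},\qquad H=\fl{N^\theta},\qquad\delta=N^{-1/4}.
\]
Let $\ell=1$ in case (A) and $\ell=\log N$ in case (B). Direct differentiation shows that, for $y\in[N,3N]$, $t\in I$ and each fixed $r\geq1$,
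\begin{gather}
|\phi^{(r)}(y)|\asymp\frac1{\ell N^r},\qquad\phi'(y)>0,\label{derphi}\\
a(y,t)\asymp X,\qquad\partial_ta(y,t)\asymp\ell X,\qquad\partial_t^2a(y,t)\ll\ell^2X.\label{dera}
\end{gather}

Let $\mathcal N=\{N+qK:q\in\Z,\ 0\leq q<N/K\}$. Splitting the sum over $n$ into blocks gives
\begin{equation}\label{blocks}
\Delta_N(t)\leq\frac KN\Bigg(1+\sum_{n_0\in\mathcal N}\big|\E_{j\in[K]}F(n_0+j,t)\big|\Bigg).
\end{equation}
Fix $0<\eta\leq1$, and let $S$ and $\kappa$ be given by Theorem \ref{pet} for $k,d,\eta$. Call $n_0\in\mathcal N$ \emph{bad} if
\begin{equation}\label{bad}
\frac1\rho\int_I\big|\E_{j\in[K]}F(n_0+j,t)\big|\,dt\geq2\eta.
\end{equation}
We shall show that there are $o(N/K)$ bad elements. By \eqref{blocks}, the mean of $\Delta_N$ over $I$ is then at most $2\eta+o(1)$, which proves the theorem.

\subsection{The estimate for one block}
Put $g(x)=\sum_{s=1}^SB_{s,H}(f_1;x)$.

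\begin{lemma}\label{oneblock}
If $N$ is large enough, then every bad $n_0$ satisfies
\[
\frac1\rho\int_Ig\big(\fl{a(n_0+h_1,t)}\big)\,dt\geq\frac\kappa4.
\]
\end{lemma}

\begin{proof}
We first rescale the parameter. Let $D=\partial_ta(n_0+h_1,t_0)\asymp\ell X$ and $L=D\rho$. Define
\[
y_i(u)=a(n_0+h_i,\ t_0+u/D)\qquad(0\leq u<L,\ 1\leq i\leq k).
\]
By \eqref{dera},
\begin{equation}\label{dery}
y_i'(u)\asymp1,\qquad y_1'(u)=1+O(\ell\rho).
\end{equation}
Since $L\geq1$, it follows that for every $\varepsilon>0$,
\begin{equation}\label{nearint}
\mathrm{meas}\{u\in[0,L):\mathrm{dist}(y_i(u),\Z)\leq\varepsilon\}\ll\varepsilon L.
\end{equation}
Let $G_i$ be the $L$-periodic function equal to $f_i(\fl{y_i(u)})$ on $[0,L)$.

For $0\leq z\leq1$ put
\[
\psi_i(z)=D\big(\phi(n_0+h_i+Kz)-\phi(n_0+h_i)\big).
\]
Then $0\leq\psi_i(z)\ll XN^{-\gamma}=o(L)$. By \eqref{translation},
\begin{equation}\label{shift}
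a(n_0+h_i+j,\ t_0+u/D)=y_i\big(u+\psi_i(j/K)\big)
\end{equation}
for $j\in[K]$, as long as $u$ and $u+\psi_i(j/K)$ lie in $[0,L)$.

Let $p_1$ be the Taylor polynomial of degree $d$ of $\psi_1$ at $0$. For $2\leq i\leq k$, let $p_i$ be the sum of $p_1$ and the Taylor polynomial of degree $d'$ of $\psi_i-\psi_1$ at $0$. By \eqref{derphi} and the mean value theorem, for $r\geq1$ and $i\neq l$ we have
\[
|\psi_i^{(r)}(z)|\asymp N^{c-r\gamma},\qquad|(\psi_i-\psi_l)^{(r)}(z)|\asymp N^{c-1-r\gamma}\qquad(0\leq z\leq1).
\]
Together with \eqref{exponents}, this has two consequences. First,
\begin{equation}\label{taylor}
\psi_i(z)=p_i(z)+O(N^{-2\theta})\qquad(0\leq z\leq1).
\end{equation}
Second, each $p_i$ has degree $d$, each $p_i-p_l$ with $1\leq i<l\leq k$ has degree $d'$, and all their leading coefficients are $\gg N^{2\theta}$ and $\ll N^\gamma$ in modulus. Since $H\leq N^\theta$ and $\delta K\gg N^{1/2}$, conditions (i) and (ii) of Theorem \ref{pet} hold for large $N$.

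By \eqref{dery}--\eqref{taylor}, for each $j\in[K]$ we have
\[
F(n_0+j,\ t_0+u/D)=\prod_{i=1}^kG_i\big(u+p_i(j/K)\big)
\]
for all $u\in[0,L)$ outside a set of measure $o(L)$, uniformly in $j$ and $n_0$. Choose a unimodular $G_0$ that removes the absolute value in \eqref{bad}. Then \eqref{large} holds for large $N$. Theorem \ref{pet} now provides $s\leq S$ and maps $\xi_r$ with $|\xi_r(w)-w|\leq\delta$ such that
\begin{equation}\label{afterpet}
\frac1L\int_0^L\Big\|v\mapsto G_1\Big(u+\sum_{r=1}^s\xi_r(v_r)\Big)\Big\|_\square\,du\geq\frac\kappa2.
\end{equation}

If $0\leq u<L-2SH$, then \eqref{dery} gives, for all $v\in[H]^s$,
\[
y_1\Big(u+\sum_r\xi_r(v_r)\Big)=y_1(u)+\sum_rv_r+O(\delta+H\ell\rho).
\]
The error is $o(1)$ because $\theta<\gamma/4$. Also $H=o(L)$. So by \eqref{nearint}, for all $u$ outside a set of measure $o(L)$,
\[
G_1\Big(u+\sum_r\xi_r(v_r)\Big)=f_1\Big(\fl{y_1(u)}+\sum_rv_r\Big)\qquad\text{for every }v\in[H]^s.
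\]
For these $u$ the integrand in \eqref{afterpet} is $B_{s,H}(f_1;\fl{y_1(u)})$, and the lemma follows.
\end{proof}

\subsection{Summing over the blocks}
\begin{proof}[Proof of Theorem \ref{general}]
For $n_0\in\mathcal N$, let $J(n_0)=\Phi(I+\phi(n_0+h_1))$ be the image of $I$ under $t\mapsto a(n_0+h_1,t)$. By \eqref{dera}, these intervals lie in $[1,CX]$ for a constant $C$, and
\[
\frac1\rho\int_Ig\big(\fl{a(n_0+h_1,t)}\big)\,dt\ll\frac1{\rho\ell X}\int_{J(n_0)}g(\fl x)\,dx.
\]
By \eqref{derphi}, the numbers $\phi(n_0+h_1)$ are spaced $\gg K/(\ell N)$ apart. Since $\rho\ell N/K\geq1$, each $x$ lies in $O(\rho\ell N/K)$ of the intervals $J(n_0)$. Summing over $n_0$ and using Lemma \ref{oneblock}, we obtain
\[
\kappa\cdot\#\{n_0\text{ bad}\}\ll\frac NK\cdot\frac1X\sum_{1\leq x\leq CX}g(x).
\]
We have $(CX)^{\theta/(2c)}\leq H\leq(CX)^{1/2}$, and $c$ is bounded. As $f_1$ is locally uniform, the right-hand side is $o(N/K)$, as required.
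\end{proof}

\section{Proof of Theorem \ref{main1}}
We keep the notation of Section \ref{sec3}. The function $\Delta_N$ has small mean on every interval of length $N^{-\sigma}$, and it is constant on most intervals of length $N^{-C}$ when $C$ is large. These two facts lead to a law of large numbers.

\begin{proposition}\label{slln}
For almost every $t$,
\[
\lim_{M\to\infty}\frac1{\log\log M}\sum_{N=2}^M\frac1{N\log N}\Bigg|\frac1N\sum_{n=1}^NF(n,t)\Bigg|=0.
\]
\end{proposition}

\begin{proof}
Fix a compact interval $W$ of parameters, with normalized Lebesgue measure, and let $\sigma$ be as in Theorem \ref{general}. For $r\geq0$ define
\[
Y_r(t)=2^{-r}\sum_{2^r\leq j<2^{r+1}}\Delta_{2^j}(t)\in[0,1].
\]
Let $\mathcal P_r$ be the partition of $W$ into $2^{2^r}$ equal intervals. Each $\mathcal P_{r+1}$ refines $\mathcal P_r$.

The functions $t\mapsto\fl{a(n+h_i,t)}$ are monotone and of polynomial size in $n$. So there is $C$ such that, for $N\geq2$, the function $\Delta_N$ is a step function on $W$ with at most $N^C$ jumps. Hence $Y_r$ has at most $2^{(2C+1)2^r}$ jumps. Fix $r_0\in\N$ with $2^{r_0}\geq2C+2$ and $2^{-r_0}<\sigma$. For $r\geq r_0$ consider the conditional expectations
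\[
Y_r^+=\E(Y_r\mid\mathcal P_{r+r_0}),\qquad Y_r^-=\E(Y_r\mid\mathcal P_{r-r_0}).
\]

The set where $Y_r\neq Y_r^+$ has measure $O(2^{-2^r})$. By the Borel--Cantelli lemma, for almost every $t$ we have $Y_r(t)=Y_r^+(t)$ for all large $r$. For large $r$, the atoms of $\mathcal P_{r-r_0}$ have length at least $2^{-\sigma j}$ for every $j\geq2^r$. So $Y_r^-\to0$ uniformly, by Theorem \ref{general}.

The functions $Z_r=Y_r^+-Y_r^-$ are bounded by $1$. If $r'\geq r+2r_0$, then $Z_r$ is $\mathcal P_{r'-r_0}$-measurable, and therefore orthogonal to $Z_{r'}$. Thus
\[
\Bigg\|\frac1R\sum_{r=r_0}^RZ_r\Bigg\|_2^2\ll\frac1R.
\]
These averages therefore tend to zero almost everywhere as $R$ runs over the squares. By boundedness they do so along all $R$. We conclude that
\begin{equation}\label{Ysum}
\sum_{r\leq R}Y_r(t)=o(R)\qquad\text{for almost every }t\in W.
\end{equation}

For $2^j<N\leq2^{j+1}$, a dyadic decomposition gives
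\begin{equation}\label{dyadic}
\Bigg|\frac1N\sum_{n=1}^NF(n,t)\Bigg|\leq2^{-j}+\sum_{i=0}^j2^{i-j}\Delta_{2^i}(t).
\end{equation}
The weights $1/(N\log N)$ of these $N$ add up to $O(1/(j+1))$. Writing $\log_2$ for the logarithm to base $2$, we get
\[
\sum_{N=2}^M\frac1{N\log N}\Bigg|\frac1N\sum_{n=1}^NF(n,t)\Bigg|\ll1+\sum_{1\leq i\leq\log_2M}\frac{\Delta_{2^i}(t)}i\ll1+\sum_{r\leq\log_2\log_2M}Y_r(t).
\]
The proposition follows from \eqref{Ysum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Use family (B) with $c=e^t$ for part (i), and family (A) with $\alpha=e^t$ for part (ii). Enumerate the non-empty finite sets of non-negative integers. Let $A_m(N)$ be the modulus of the average over $n\leq N$ of the Liouville correlation whose shifts form the $m$-th set, and put $A(N)=\sum_{m\geq1}2^{-m}A_m(N)$.

By Propositions \ref{mult} and \ref{slln}, for almost every $t$ the doubly logarithmic mean of $A(N)$ is zero. Fix such a $t$. Each set $E_q=\{N\geq2:A(N)>1/q\}$ then has doubly logarithmic density zero. Choose $M_1<M_2<\cdots$ so that
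\[
\sum_{N\in E_q,\ N\leq M}\frac1{N\log N}\leq\frac{\log\log M}q\qquad(M\geq M_q).
\]
Let $\mathcal M$ be the complement in $\N$ of $\bigcup_q\big(E_q\cap[M_q,M_{q+1})\big)$. Since the sets $E_q$ increase with $q$, the set $\mathcal M$ has doubly logarithmic density one. Along $\mathcal M$ we have $A(N)\to0$, and so $A_m(N)\to0$ for every $m$.
\end{proof}

\section{Proof of Theorem \ref{main3}}
Let $d\geq5$, and identify a polynomial with its coefficient vector $(\alpha_0,\ldots,\alpha_d)$. We keep the assumptions of Section \ref{sec3} on $h_i$ and $f_i$. By adding a constant factor $f_2=1$ if necessary, we may assume $k\geq2$. Fix $A>1$ and let $\mathcal B=[-A,A]^d\times[1/A,A]$. For real $x,y$ put
\[
F_n(P;x,y)=\prod_{i=1}^kf_i\big(\fl{P(n+h_i)+x+h_iy}\big),\qquad F_n(P)=F_n(P;0,0).
\]
We first show that the displacement by $x+h_iy$ hardly changes the correlation. This step saves a power of $N$ and uses only the boundedness of the $f_i$.

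\begin{lemma}\label{displace}
Let $N$ be large, $N\leq N'\leq2N$ and $|x|,|y|\leq N^{1/5}$. Then
\[
\int_{\mathcal B}\Bigg|\frac1N\sum_{N<n\leq N'}\big(F_n(P)-F_n(P;x,y)\big)\Bigg|^2dP\ll N^{-1/5},
\]
where the implied constant depends only on $d$, $A$ and $h_1,\ldots,h_k$.
\end{lemma}

\begin{proof}
Write $E_n(P)=F_n(P)-F_n(P;x,y)$ and expand the square. The pairs $(n,m)$ with $|n-m|<N^{4/5}$ contribute $O(N^{-1/5})$. It is enough to show that every other pair satisfies
\begin{equation}\label{offdiag}
\int_{\mathcal B}E_n(P)\overline{E_m(P)}\,dP\ll N^{-2/5}.
\end{equation}

Let $R(z)=z^2(z-m/N)^2$ and
\[
Q(z)=R(z/N)\Big(q_0+q_1\frac{z-n}N\Big),\qquad q_0=\frac x{R(n/N)},\qquad q_1=\frac{Ny-q_0R'(n/N)}{R(n/N)}.
\]
Then $\deg Q\leq5$, $Q(n)=x$ and $Q'(n)=y$, while $Q$ and $Q'$ vanish at $0$ and at $m$. Since $R(n/N)\geq N^{-2/5}$, we have $q_0,q_1\ll N^{8/5}$. So the coefficient of $z^r$ in $Q$ is zero for $r\leq1$, and is $O(N^{8/5-r})$ for $2\leq r\leq5$. In particular, all coefficients of $Q$ are $O(N^{-2/5})$, and $Q''\ll N^{-2/5}$ on $[0,3N]$. By Taylor's formula,
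\[
Q(n+h_i)=x+h_iy+O(N^{-2/5}),\qquad Q(m+h_i)=O(N^{-2/5}).
\]
It follows that
\[
F_n(P+Q)=F_n(P;x,y),\qquad E_m(P+Q)=E_m(P),
\]
unless one of the numbers $P(n+h_i)+x+h_iy$, $P(m+h_i)$ or $P(m+h_i)+x+h_iy$ is within $O(N^{-2/5})$ of an integer. By integrating first over $\alpha_0$, we see that these exceptional $P\in\mathcal B$ have measure $O(N^{-2/5})$. The symmetric difference of $\mathcal B$ and $\mathcal B+Q$ also has measure $O(N^{-2/5})$. Therefore
\begin{align*}
\int_{\mathcal B}F_n(P)\overline{E_m(P)}\,dP&=\int_{\mathcal B}F_n(P+Q)\overline{E_m(P+Q)}\,dP+O(N^{-2/5})\\
&=\int_{\mathcal B}F_n(P;x,y)\overline{E_m(P)}\,dP+O(N^{-2/5}),
\end{align*}
which is \eqref{offdiag}.
\end{proof}

We also need to know that the values of a typical polynomial rarely fall where $f_1$ fails to be uniform.

\begin{lemma}\label{sampling}
For $N=2^j$, let $g_N:\Z\to[0,1]$ satisfy $\sum_{1\leq x\leq CN^d}g_N(x)=o(N^d)$ as $j\to\infty$, for every fixed $C$. Let $b$ be a monic real polynomial of degree $d$. Then for almost every $t\in\R$,
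\[
\E_{N<n\leq2N}\,g_N\big(\fl{e^tb(n)}\big)\to0\qquad(N=2^j,\ j\to\infty).
\]
\end{lemma}

\begin{proof}
Restrict $t$ to a compact interval, and let $\phi=\log b$, so that \eqref{derphi} holds with $\ell=1$. There is $C$ such that $|t+\phi(y)-d\log N|\leq C$ for these $t$, all $y\in[N,2N]$ and all large $N$. Define $G(u)=g_N(\fl{e^u})$ when $|u-d\log N|\leq C$, and $G(u)=0$ otherwise. Then $\|G\|_{L^1(\R)}=o(1)$ and $\|G\|_{L^2(\R)}\ll1$. The total variation of $G$ is $O(N^d)$, so $\widehat G(\tau)\ll N^d/|\tau|$. Consider
\[
V(t)=\E_{N<n\leq2N}G\big(t+\phi(n)\big),\qquad V_0(t)=\frac1N\int_N^{2N}G\big(t+\phi(y)\big)\,dy.
\]
We have $V_0(t)\ll\|G\|_{L^1(\R)}=o(1)$ uniformly in $t$. By the Borel--Cantelli lemma, it suffices to show that $\|V-V_0\|_{L^2(\R)}\ll N^{-\varepsilon}$ for some $\varepsilon>0$.

The Fourier transform of $V-V_0$ is $\widehat G\cdot(m-m_0)$, where
\[
m(\tau)=\E_{N<n\leq2N}e\big(\tau\phi(n)\big),\qquad m_0(\tau)=\frac1N\int_N^{2N}e\big(\tau\phi(y)\big)\,dy.
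\]
If $|\tau|\leq N^{1/2}$, then $m(\tau)-m_0(\tau)\ll|\tau|/N\leq N^{-1/2}$.

Suppose next that $N^{1/2}<|\tau|\leq N^{2d+1}$. Integration by parts gives $m_0(\tau)\ll N^{-1/2}$. Choose the integer $2\leq r\leq2d+2$ for which $\zeta=|\tau|N^{-r}$ lies in $(N^{-3/2},N^{-1/2}]$. Since $|\tau\phi^{(r)}|\asymp\zeta$ on $[N,2N]$, van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit} gives
\[
m(\tau)\ll\zeta^{1/(2^r-2)}+N^{-4/2^r}\zeta^{-1/(2^r-2)}.
\]
Both terms are bounded by a fixed negative power of $N$, because $\frac32(2^r-2)^{-1}<4\cdot2^{-r}$ for $r\geq2$.

Finally, $\int_{|\tau|>N^{2d+1}}|\widehat G(\tau)|^2d\tau\ll1/N$. Plancherel's theorem now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $N=2^j$ and $H=\fl{N^{1/6}}$. For $v=(v_2,\ldots,v_k)\in[H]^{k-1}$, put
\[
x(v)=-\sum_{r=2}^k\frac{h_rv_r}{h_1-h_r},\qquad y(v)=\sum_{r=2}^k\frac{v_r}{h_1-h_r}.
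\]
Both are at most $N^{1/5}$ in modulus when $N$ is large. Moreover,
\[
x(v)+h_iy(v)=\sum_{r=2}^k\frac{h_i-h_r}{h_1-h_r}\,v_r.
\]
This equals $v_2+\cdots+v_k$ for $i=1$, and does not depend on $v_i$ for $i\geq2$. So Lemma \ref{box} gives
\begin{equation}\label{pointwise}
\big|\E_vF_n\big(P;x(v),y(v)\big)\big|\leq g_N\big(\fl{P(n+h_1)}\big),\qquad\text{where }g_N=B_{k-1,H}(f_1;\cdot).
\end{equation}

Since $f_1$ is locally uniform, the functions $g_N$ satisfy the hypothesis of Lemma \ref{sampling}. Write $P=e^tP_0$ with $P_0$ monic, and apply that lemma to $b(n)=P_0(n+h_1)$. By Fubini's theorem, for almost every $P\in\mathcal B$ the average of the right-hand side of \eqref{pointwise} over $N<n\leq2N$ tends to zero.

Next we apply Lemma \ref{displace}, Minkowski's inequality and the Borel--Cantelli lemma. They show that, for almost every $P\in\mathcal B$ and every rational $q\in[1,2]$,
\[
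\frac1N\sum_{N<n\leq qN}\Big(F_n(P)-\E_vF_n\big(P;x(v),y(v)\big)\Big)\to0\qquad(j\to\infty).
\]
Hence, for almost every $P\in\mathcal B$, we have $N^{-1}\sum_{N<n\leq qN}F_n(P)\to0$ for all these $q$. Since $|F_n(P)|\leq1$, the convergence is uniform in $q\in[1,2]$. The dyadic decomposition used in \eqref{dyadic} then gives $\sum_{n\leq M}F_n(P)=o(M)$ as $M\to\infty$ through all integers.

To finish, take $f_i=\lambda$, let $A$ run over the integers greater than $1$, and note that there are only countably many choices of shifts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z_n=\lambda(\fl{P(n)})$ and $\mathcal M=\N$, or let $z_n=\lambda(\fl{n^c})$ with $\mathcal M$ as in Theorem \ref{main1}. After changing finitely many terms, we have $z\in\{\pm1\}^\N$. All correlations of $z$ vanish along $\mathcal M$. So the empirical measures of its shift orbit converge along $\mathcal M$ to the uniform Bernoulli measure.

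Consider any limit, along a subsequence of $\mathcal M$, of the empirical measures of the orbit of $(z,Ty)$. It is a joining of this Bernoulli system with a $T$-invariant measure, and the latter has entropy zero by the variational principle. Bernoulli systems are disjoint from systems of zero entropy \cite{Fur}, so the joining is a product measure. The function $(z',y')\mapsto z'_1g(y')$ therefore has integral zero, which proves the corollary.
\end{proof}

\appendix
\section{Proof of Proposition \ref{mult}}\label{app}
For a finitely supported $g:\Z\to\C$ and $h\in\Z^s$, write
\[
\partial_hg(x)=\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{\epsilon_1+\cdots+\epsilon_s}g(x+\epsilon\cdot h),\qquad\|g\|_{U^s(\Z)}^{2^s}=\sum_{h\in\Z^s}\sum_{x\in\Z}\partial_hg(x).
\]
For an interval $J$, set $\|f\|_{U^s(J)}=\|f1_J\|_{U^s(\Z)}/\|1_J\|_{U^s(\Z)}$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.5]{MRTTZ}}]\label{mrttz}
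Let $f$ be a $1$-bounded multiplicative function with $M(f;X,Q)\to\infty$ as $X\to\infty$, for every $Q$. Let $s\geq1$ and $0<\theta<1/2$. Then, uniformly for $X^\theta\leq H\leq X^{1-\theta}$,
\[
\int_X^{2X}\|f\|_{U^s([y,y+H])}\,dy=o(X)\qquad(X\to\infty).
\]
\end{theorem}

The Liouville and M\"obius functions satisfy the hypothesis, by \cite[(1.12)]{MRT}.

\begin{proof}[Proof of Proposition \ref{mult}]
Let $X^\theta\leq H\leq X^{1/2}$. For real $y$, put $J_y=[y,y+(s+1)H]$ and $g=f1_{J_y}$. For integers $x\in[y,y+H)$ we have $B_{s,H}(f;x)=B_{s,H}(g;x)$. Hence
\[
\sum_{y\leq x<y+H}B_{s,H}(f;x)^{2^s}\leq\sum_{x\in\Z}B_{s,H}(g;x)^{2^s}=\sum_{h\in\Z^s}w(h)\sum_{x\in\Z}\partial_hg(x),
\]
where $w(h)$ is the proportion of pairs $v^0,v^1\in[H]^s$ with $v^1-v^0=h$. We have $\sum_hw(h)=1$ and $w(h)\leq H^{-s}$. By the Cauchy--Schwarz inequality, the last sum is at most
\[
\Bigg(H^{-s}\sum_{h\in\Z^s}\Big|\sum_{x\in\Z}\partial_hg(x)\Big|^2\Bigg)^{1/2}=H^{-s/2}\|g\|_{U^{s+1}(\Z)}^{2^s}\ll_sH\|f\|_{U^{s+1}(J_y)}.
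\]
Here we used $\|1_{J_y}\|_{U^{s+1}(\Z)}^{2^{s+1}}\ll_sH^{s+2}$ and $\|f\|_{U^{s+1}(J_y)}\leq1$. Integrating over $-H\leq y\leq X$ gives
\[
\sum_{1\leq x\leq X}B_{s,H}(f;x)^{2^s}\ll_sH+\int_0^X\|f\|_{U^{s+1}(J_y)}\,dy.
\]
Fix $m\geq1$. The range $y\leq2^{-m}X$ contributes at most $2^{-m}X$. Each of the $m$ remaining dyadic ranges contributes $o(X)$ uniformly in $H$, by Theorem \ref{mrttz} with $\theta/2$ in place of $\theta$. Letting $m\to\infty$ and applying H\"older's inequality, we obtain the condition of Definition \ref{locunif}.
\end{proof}

\end{document}
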